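# Strong resolution of singularities by means of jets

Claude

*Autonomous unpublished manuscript*

The proofs of Hironaka's theorem by blowups in regular centers proceed by induction on the dimension. An ideal is replaced by another one on a hypersurface of maximal contact. This hypersurface exists only locally and is not unique. Most of the work consists in showing that the replacement stays valid after blowup and that different hypersurfaces lead to the same centers.

We attach to the ideal a set of jets of the ambient scheme. The passage to a hypersurface of maximal contact leaves this set unchanged, and only describes it with one variable less. The transform under blowup, and the orders which select the centers, can be read off from the set. So the induction runs on global objects and nothing has to be glued. What remains to be checked follows from Taylor's formula, a comparison of two affine spaces, and a division of power series.

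Keywords: Resolution of singularities, jets.

AMS Classification: 14E15, 14E18, 14B05.

## The result

Schemes are of finite type over a field $k$ of characteristic zero. We prove the existence of strong resolutions in the sense of Encinas and Hauser [EH].

**Theorem.** *To every reduced closed subscheme $X$ of a regular scheme $W$ one can assign a proper birational morphism $\varepsilon:W'\to W$, with $W'$ regular, such that the following hold.*

*Explicitness.* The morphism $\varepsilon$ is a finite sequence of blowups. Each center is closed and regular, and has normal crossings with the exceptional locus of the preceding blowups.

*Embeddedness.* The strict transform $X'\subset W'$ of $X$ is a regular scheme having normal crossings with the exceptional locus.

*Excision.* All embeddings of $X$ yield the same morphism $X'\to X$.

*Equivariance.* The assignment is compatible with smooth morphisms $W^-\to W$, whether $k$-linear or not, with closed embeddings of $W$ in regular schemes $W^+$, and with extensions of $k$. All centers lie over $\operatorname{Sing}X$, and group actions on $W$ which preserve $X$ lift to $W'$.

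The scheme $X$ need not be equidimensional. As in [EH], the centers are not required to lie in the strict transforms of $X$.

The first two properties go back to Hironaka [H1], and canonical constructions to Villamayor [V1, V2] and Bierstone–Milman [BM1]. The simplest proofs known to us are those of Włodarczyk [W], Kollár [K] and Bierstone–Milman [BM2]; see also [BEV]. Weighted blowups give very short proofs of a different statement [ATW, M, B]. They produce stacks, and do not give *explicitness*.

Our centers follow the classical strategy, and the simplification lies in its justification. Three parts of the earlier proofs disappear.

- These proofs follow derivatives or coefficient ideals, and hypersurfaces of maximal contact, through sequences of blowups. Here no derivative is ever transformed. The descent in dimension is an equality of two sets of jets on one scheme.

- They compare different hypersurfaces by homogenized or tuned ideals and étale automorphisms [W, K], or by auxiliary sequences of blowups and products with a line [V2, BEV, BM2, EH]. Here one uses that an affine space has no proper affine subspace of the same dimension.

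- They obtain global centers by patching local resolutions, or from an invariant which records all descents and must be shown to be intrinsic and to drop. Here every recursive call is global from the start.

No result on resolution is quoted. We use only basic facts on regular schemes, étale coordinates and blowups. Superscripts point to the appendix, which lists the origins of the ideas.

## Idea of proof

An ideal $J$ has order at least $c$ at a point if and only if it vanishes to order at least $c$ on every arc through that point. Replace the point by a jet of length $r$, that is, by an arc given modulo $t^r$. Ask that $J$ vanish to order at least $cr$ on every arc extending the jet. The jets with this property form the *jet system* of $(J,c)$.

Take for example $J=(x^2-y^3)$ and $c=2$. The system consists of the jets with $x=0$ and $\operatorname{ord}y\ge 2r/3$. They lie on the line $x=0$, and also on the parabola $x=y^2$. On either curve they form the system of $((y^3),2)$. Thus one set of jets has a description in dimension two and many descriptions in dimension one. The latter all give the same ratio $3/2$ of order to $c$.

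The aim is to make a given system empty by blowups. As usual, we split off from $J$ an exceptional monomial and consider the points where the other factor has maximal order. They are the support of a smaller system, which can be described in one dimension less. Induction empties it, first along the intersections of the earlier exceptional divisors and then everywhere. The maximal order has then dropped. In the end $J$ is a monomial, and a combinatorial rule finishes the process. The scheme $X$ is resolved by applying this to the jets which lie in $X$.

# CONSTRUCTIONS

## Concepts

The connected components of $W$ are treated separately, so we let $W$ be connected, of dimension $n$.

A *boundary* is a sequence $E=(E_1,\dots,E_m)$ of regular divisors, possibly empty or disconnected, such that the equations of the members through any point belong to a regular system of parameters there. A regular subscheme $Z$ has *normal crossings* with $E$ if, near each point of $Z$, the members not containing $Z$ cut out a boundary on $Z$. It is in *general position* if moreover no member contains a component of $Z$.

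Let $\pi:W'\to W$ be the blowup of a regular closed $Z$ having normal crossings with $E$. We write $Y'$ for its exceptional divisor and $y$ for a local equation of $Y'$. The strict transforms of the $E_i$, followed by $Y'$, form a boundary $E'$. Suppose that $V\supset Z$ is regular and in general position to $E$. Then its strict transform $V'$ is the blowup of $V$ in $Z$, has ideal $y^{-1}I_V\mathcal O_{W'}$, and is in general position to $E'$. All this is seen in coordinates for which $Z$, $V$ and the $E_i$ are coordinate subspaces.

Let $K$ be any field containing $k$. An *arc* is a $k$-morphism $\gamma:\operatorname{Spec}K[[t]]\to W$. A *jet of length* $r\ge1$ is a $k$-morphism $\beta:\operatorname{Spec}K[t]/(t^r)\to W$. The image of the closed point is the *origin*. Extensions of a jet are taken over the same field $K$, and $r$ always denotes the length of the jet under discussion. We write $\operatorname{ord}_\gamma$ for the order in $t$ of a function or ideal pulled back by $\gamma$.

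Let $V$ be a regular locally closed subscheme of pure dimension $d$, let $J$ be an ideal on $V$, and let $\beta$ be a jet in $V$ with origin $a$. Set${}^{\langle1\rangle}$
$$v_\beta(J)=\min\{\operatorname{ord}_\gamma J:\ \gamma\text{ an arc in }V\text{ extending }\beta\}\in\mathbb N\cup\{\infty\}.$$
Thus $v_\beta(J)\ge r$ means that $\beta$ lies in the zero scheme of $J$.

Choose étale coordinates $x=(x_1,\dots,x_d)$ on $V$ near $a$, and any one arc $\gamma$ in $V$ extending $\beta$. Then for every function $f$ on $V$ near $a$,
$$v_\beta(f)=\min_{\alpha\in\mathbb N^d}\big(\operatorname{ord}_\gamma\partial^\alpha f+r|\alpha|\big).\tag{1}$$
Indeed, the arcs extending $\beta$ are those with coordinates $x(\gamma)+t^ru$, where $u\in K[[t]]^d$. By Taylor's formula, $f$ takes on such an arc the value
$$\sum_\alpha \frac{1}{\alpha!}\,(\partial^\alpha f)(\gamma)\,t^{r|\alpha|}u^\alpha .$$
Its order is at least the right side of (1). If that number is finite and $u\in K^d$, the coefficient of the corresponding power of $t$ is a nonzero polynomial in $u$. Since $K$ is infinite, equality holds for general $u$.

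We note five consequences.

(a) A general arc computes $v_\beta$ for finitely many functions at once. Hence $v_\beta(JI)=v_\beta(J)+v_\beta(I)$ and $v_\beta(J+I)=\min(v_\beta(J),v_\beta(I))$.

(b) If $r=1$, then $v_\beta(J)$ is the order $\operatorname{ord}_aJ$ of $J$ at $a$. To see this, take $\gamma$ constant.

(c) If $v_\beta(J)\ge cr$ for an integer $c$, the derivatives of order $<c$ of the elements of $J$ vanish at $a$. So $\operatorname{ord}_aJ\ge c$.

(d) The substitution $t\mapsto t^m$ turns $\beta$ into a jet of length $mr$ and multiplies $v_\beta(J)$ by $m$.

(e) If $e$ is an equation of a regular divisor of $V$, then $v_\beta(e)=\min(r,\operatorname{ord}_\gamma e)$. This number depends only on the image of $e$ in $K[t]/(t^r)$.

## Jet systems

A *presentation* of dimension $d$ on an open set $U\subset W$ is a triple $(V,J,c)$.${}^{\langle2\rangle}$ Here $V$ is a regular closed subscheme of $U$, empty or of pure dimension $d$. Further, $J$ is a coherent ideal on $V$, possibly zero, and the *control* $c$ is a positive integer. The *jets of the presentation* are the jets $\beta$ in $V$ with
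$$v_\beta(J)\ge cr .$$
They do not change if $(J,c)$ is replaced by $(J^m,mc)$. For presentations on the same $V$ we define the *sum*
$$\sum_i(J_i,c_i)=\Big(\sum_iJ_i^{\,c/c_i},\,c\Big),\qquad c=\prod_ic_i .$$
By (a), its jets are those common to all summands.

A *$d$-system* on $(W,E)$ is a collection $\mathcal S$ of jets of $W$ with the following property. Every point has a neighborhood $U$ such that the jets of $\mathcal S$ with origin in $U$ are exactly the jets of some presentation of dimension $d$ on $U$, with $V$ in general position to $E$. The presentations are not part of the data, and the same $\mathcal S$ may be a $d$-system for several $d$. One can always cover $W$ by finitely many presentations with a common control.

The *support* $|\mathcal S|$ is the set of origins of the jets of $\mathcal S$. By (b) and (c) it is locally $\{a\in V:\operatorname{ord}_aJ\ge c\}$. So it is closed, and $\mathcal S$ contains all jets of length one at its points.

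The *order* of the $d$-system $\mathcal S$ is given, for $\beta\in\mathcal S$ and $a\in|\mathcal S|$, by
$$\omega(\beta)=v_\beta(J)/c,\qquad \omega(a)=\operatorname{ord}_aJ/c .$$
In *"Independence"* we show that it depends only on $\mathcal S$ and $d$.

The locus $T$ of points where $\omega=\infty$ consists locally of the connected components of $V$ on which $J=0$. It is therefore regular, in general position to $E$, and both open and closed in $|\mathcal S|$.

## Transform of system

A regular closed center $Z$ is *permissible* if it lies in $|\mathcal S|$ and has normal crossings with $E$. In each presentation, $J$ has order at least $c$ along $Z$, so it lies in the $c$-th power of the ideal of $Z$. The *transform* of the presentation is
$$(V',J',c),\qquad J'=y^{-c}J\mathcal O_{V'} .$$
This operation respects sums.

In *"Commutativity"* we show that the transformed presentations define a $d$-system $\mathcal S'$ on $(W',E')$. As a collection of jets it depends only on $\mathcal S$ and $Z$, and not on $d$. Its support lies over $|\mathcal S|$.

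A *resolution* of $\mathcal S$ is a finite sequence of permissible blowups after which the support is empty. Along a sequence of blowups we usually omit the primes.

## Companion system

A *factor* of $\mathcal S$ is an effective $\mathbb Q$-divisor $D$, supported on $E$, with the following property. In some finite covering by presentations with a common control $c$, each $cD|_V$ is an integral divisor, and its ideal $M$ divides $J$:
$$J=M\cdot I .$$
The zero divisor is always a factor. The *residual order* is
$$\rho(\beta)=v_\beta(I)/c=\omega(\beta)-v_\beta(M)/c,\qquad \rho(a)=\operatorname{ord}_aI/c .$$
By (a), (e) and general position, $v_\beta(M)/c$ is determined by $\beta$ and $D$. Hence $\rho$ does not depend on the presentations.

Let $\nu=o/c$ with $o$ a positive integer, and suppose that $\rho(a)\le\nu$ for all $a\in|\mathcal S|$. The *companion system*${}^{\langle3\rangle}$ at level $\nu$ is
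$$\mathcal P=\{\beta\in\mathcal S:\ \rho(\beta)\ge\nu r\}.$$
It is a $d$-system, presented by $(J,c)+(I,o)$. Its support consists of the points of $|\mathcal S|$ where $\rho=\nu$. Its order at such a point is $\min(\operatorname{ord}_aJ/c,\ \operatorname{ord}_aI/o)=1$.

## Centers

We define a sequence of blowups $R_d(\mathcal S,E)$ for every $d$-system with $d<n$, by induction on $d$. Empty centers are skipped.

The main step is the *round at level $\nu$*.${}^{\langle4\rangle}$ It applies to a $d$-system with factor $D$ and $\rho\le\nu$ as above, where $1\le d\le n$. Call the members $E_1,\dots,E_m$ present at the start of the round *old*, and keep this name for their strict transforms. Let $F$ be the boundary formed by the divisors created during the round; it is empty at the start. For $A\subset\{1,\dots,m\}$ put
$$\mathcal P_A=\{\beta\in\mathcal P:\ \beta\text{ lies in }E_j\text{ for all }j\in A\}.$$
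Run through the sets $A$ in decreasing order of $\sum_{j\in A}2^j$, ending with $A=\emptyset$. For each of them perform $R_{d-1}(\mathcal P_A,F)$. At each blowup, transform $\mathcal S$ and set
$$D'=\pi^*D+(\nu-1)Y' .\tag{2}$$

The sequence $R_d(\mathcal S,E)$ has three phases.

**I.** Blow up the locus $T$ where $\omega=\infty$. Then start with the factor $D=0$.

**II.** As long as $\rho$ is positive at some point of $|\mathcal S|$, perform the round at level $\nu=\max_{a\in|\mathcal S|}\rho(a)$.

**III.** Now $\rho=0$ on $|\mathcal S|$. For $a\in|\mathcal S|$ and each $E_i$ through $a$, let $\mu_i$ be the multiplicity in $D$ of the component of $E_i$ through $a$. Then $\sum\mu_i=\omega(a)\ge1$. List the pairs $(\mu_i,i)$ in decreasing lexicographic order. The *word* $w(a)$ is the shortest initial segment of this list whose $\mu_i$ add up to at least $1$. Blow up the locus where $w$ is lexicographically maximal and set $D'=\pi^*D-Y'$. Repeat until the support is empty.

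## Comments

No presentation is chosen in these rules. They involve only collections of jets, their orders and transforms, and divisors on $W$. Hence $R_d(\mathcal S,E)$ depends on nothing but $\mathcal S$, $E$ and $d$, and it can be computed in any presentations.

The restriction to $\mathcal P_A$ is needed because the presentations of $\mathcal P$ in dimension $d-1$ may be tangent to old divisors. It forces each center into all the old divisors which it meets.

One may list $\rho(a)$ and $\sum 2^j$, taken over the old $E_j$ through $a$, for each of the nested rounds in progress, and end the list with $\omega(a)$ or $w(a)$. Entries are set to $-\infty$ outside the relevant support. This exhibits the current center as the top locus of an upper semicontinuous function, as in [EH]. The proof does not use this function.

# PROOFS

## Logical structure

The sections *"Independence"*, *"Commutativity"* and *"Descent"* contain the three facts on jets that we need. They rely only on *"Concepts"*, and not on each other. The sections *"Decrease of order"* and *"Transversality"* show that a round is well defined and lowers $\max\rho$, provided that $R_{d-1}$ is a resolution. The induction on $d$ is closed in *"Resolution of systems"*. The last two sections deduce the theorem.

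## Independence

*Let $(V,J,c)$ and $(\tilde V,\tilde J,\tilde c)$ be presentations of the same dimension $d$ with the same jets. Then $v_\beta(J)/c=v_\beta(\tilde J)/\tilde c$ for each of these jets $\beta$.*${}^{\langle5\rangle}$

Both numbers are at least $r$. By symmetry it suffices to show, for rational $q\ge r$, that $v_\beta(J)\ge cq$ implies $v_\beta(\tilde J)\ge\tilde cq$. By (d) we may assume that $q$ is an integer.

Let $\delta$ be an extension of $\beta$ in $V$ of length $\ell\le q$. Then $v_\delta(J)\ge v_\beta(J)\ge c\ell$. So $\delta$ is a jet of the first presentation, hence of the second. In particular it lies in $\tilde V$.

We claim that $\beta$ has the same extensions of length $\ell$ in $V$ as in $\tilde V$, for $r\le\ell\le q$. This is clear for $\ell=r$. Let $\delta$ be a common extension of length $\ell<q$. Its extensions of length $\ell+1$ in $W$ form an affine space over $K$, under the tangent space of $W$ at the origin. Since $V$ and $\tilde V$ are smooth, the extensions in $V$ and those in $\tilde V$ form two affine subspaces of dimension $d$. We have just seen that the first is contained in the second. So they coincide, and the claim follows by induction on $\ell$.

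Now let $\gamma$ be any arc in $\tilde V$ extending $\beta$. By the claim, its truncation to length $q$ lies in $V$. It is therefore a jet of both presentations, and $\operatorname{ord}_\gamma\tilde J\ge\tilde cq$. $\square$

## Commutativity

*Let $(V',J',c)$ be the transform of $(V,J,c)$ under a permissible blowup. A jet $\beta'$ of length $r$ is a jet of $(V',J',c)$ if and only if the following holds.*

$(*)$ *For every arc $\gamma'$ in $W'$ which extends $\beta'$ and has $\lambda=\operatorname{ord}_{\gamma'}y<\infty$, the truncation of $\pi\gamma'$ to length $r+\lambda$ is a jet of $(V,J,c)$.*

Condition $(*)$ refers only to $\pi$ and to the collection of jets of $(V,J,c)$. So presentations with the same jets have transforms with the same jets, even if their dimensions differ. This proves the assertions made in *"Transform of system"*.

Assume $(*)$. By (e) there is an extension $\gamma'$ with $\lambda$ finite. The ideal $I_V$ has order at least $r+\lambda$ on $\pi\gamma'$. Hence $I_{V'}=y^{-1}I_V\mathcal O_{W'}$ has order at least $r$ on $\gamma'$, and $\beta'$ lies in $V'$. Now take for $\gamma'$ a general extension of $\beta'$ in $V'$. Again $\lambda$ is finite by (e). The arc $\pi\gamma'$ lies in $V$, so $(*)$ gives
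$$v_{\beta'}(J')=\operatorname{ord}_{\gamma'}J'=\operatorname{ord}_{\pi\gamma'}J-c\lambda\ \ge\ cr .$$

Conversely, let $\beta'$ be a jet of $(V',J',c)$. Take $\gamma'$ as in $(*)$, put $\gamma=\pi\gamma'$, and let $\beta$ be the truncation of $\gamma$ to length $r+\lambda$. We have $\operatorname{ord}_\gamma I_V=\lambda+\operatorname{ord}_{\gamma'}I_{V'}\ge\lambda+r$, so $\beta$ lies in $V$.

Let $\delta$ be any arc in $V$ extending $\beta$. We may take $y\in I_Z$, with $\gamma'$ lying in the chart of the blowup obtained by adjoining the fractions $z/y$, $z\in I_Z$. The arcs $\delta$ and $\gamma$ agree modulo $t^{r+\lambda}$. Therefore $y(\delta)$ has order $\lambda$, each $z(\delta)$ has order at least $\lambda$, and
$$\frac{z(\delta)}{y(\delta)}\equiv\frac{z(\gamma)}{y(\gamma)}\pmod{t^r}.$$
So $\delta$ lifts to an arc $\delta'$ in $V'$ which extends $\beta'$. It follows that $\operatorname{ord}_\delta J=c\lambda+\operatorname{ord}_{\delta'}J'\ge c(\lambda+r)$. Thus $\beta$ is a jet of $(V,J,c)$. $\square$

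## Descent

*Let $d\ge1$. A $d$-system $\mathcal P$ which has order $1$ at every point of its support is a $(d-1)$-system for the empty boundary.*${}^{\langle6\rangle}$

Outside the support take the empty presentation. At $a\in|\mathcal P|$ choose a presentation $(V,J,c)$, étale coordinates on $V$, and generators $f_1,\dots,f_s$ of $J$. By (1), a jet $\beta$ in $V$ belongs to $\mathcal P$ if and only if
$$\operatorname{ord}_\gamma\partial^\alpha f_i\ \ge\ (c-|\alpha|)\,r\qquad\text{for all }i\text{ and all }|\alpha|<c.\tag{3}$$
It makes no difference whether this is required for one arc $\gamma$ in $V$ extending $\beta$ or for all of them.

Since $\operatorname{ord}_aJ=c$, some $z=\partial^\alpha f_i$ with $|\alpha|=c-1$ has order $1$ at $a$. Near $a$ it defines a regular hypersurface $H$ of $V$. By (3) we have $\operatorname{ord}_\gamma z\ge r$, so all jets of $\mathcal P$ near $a$ lie in $H$. For a jet in $H$ we may test (3) on all its extensions to arcs in $H$. Hence $\mathcal P$ is presented on $H$ by
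$$\sum_{i,\ |\alpha|<c}\big((\partial^\alpha f_i|_H),\ c-|\alpha|\big).\qquad\square$$

## Decrease of order

*Let $\mathcal S$ have factor $D$ and companion $\mathcal P$ at level $\nu$. Blow up a center $Z\subset|\mathcal P|$ having normal crossings with $E$. Then (2) defines a factor of $\mathcal S'$, with the same control. The residual order is at most $\nu$ at all points of $|\mathcal S'|$, and the companion of $\mathcal S'$ at level $\nu$ is $\mathcal P'$.*

The ideal $I$ has order $o=c\nu$ along $Z$, so $I'=y^{-o}I\mathcal O_{V'}$ is an ideal. At the generic point $a$ of a component of $Z$, the multiplicity of $D$ is $\omega(a)-\nu\ge1-\nu$. Hence $D'$ is effective. The ideal of $cD'|_{V'}$ is $M'=y^{o-c}M\mathcal O_{V'}$, and $J'=M'I'$. Thus $D'$ is a factor.

Let $a\in Z$ and choose $f\in I$ of order $o$ at $a$. Write $f$ as a form of degree $o$ in regular parameters defining $Z$ in $V$. Some coefficient does not vanish at $a$. The fiber of $V'\to V$ over $a$ is a projective space, and on each of its standard charts $f/y^o$ restricts to a nonzero polynomial of degree at most $o$. So $I'$ has order at most $o$ at all points above $a$. Outside $Y'$ nothing has changed.

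Finally, the transform of $(J,c)+(I,o)$ is $(J',c)+(I',o)$, which presents the new companion. $\square$

## Transversality

*Assume that $R_{d-1}$ resolves all $(d-1)$-systems. Then the round at level $\nu$ is well defined. Its centers lie in $|\mathcal P|$ and have normal crossings with $E$. Once the nonempty sets $A$ have been treated, $|\mathcal P|$ meets no old divisor, and $\mathcal P$ is a $(d-1)$-system on $(W,E)$. At the end of the round, $\rho<\nu$ on $|\mathcal S|$.*

At the start, $\mathcal P$ is a $(d-1)$-system on $(W,F)$ by *"Descent"*. Suppose that this holds at some moment of the round, and let $A$ be the set under treatment. Then $\mathcal P_A$ is a $(d-1)$-system on $(W,F)$ as well. Indeed, to a presentation of $\mathcal P$ on $H$ one adds the summands $((e_j|_H),1)$ for $j\in A$, where $e_j$ is an equation of $E_j$. The support is
$$|\mathcal P_A|=|\mathcal P|\cap\bigcap_{j\in A}E_j .$$

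The next center $Z$ prescribed by $R_{d-1}$ lies in this set and has normal crossings with $F$. Let $E_j$ be old, with $j\notin A$. The set $A\cup\{j\}$ was treated earlier, so $\mathcal P_{A\cup\{j\}}$ became empty. It has remained empty, because supports and strict transforms lie over their predecessors. Hence $Z$ does not meet $E_j$.

So each old divisor either contains $Z$ or is disjoint from it. It follows that $Z$ has normal crossings with all of $E$, and *"Decrease of order"* applies.

The new companion is thus the transform of $\mathcal P$ as a $d$-system. By *"Commutativity"* this is also its transform as a $(d-1)$-system. It is therefore a $(d-1)$-system on $(W',F')$. For $j\in A$ the strict transform of $E_j$ has equation $e_j/y$, so that $(\mathcal P_A)'=(\mathcal P')_A$. Our supposition persists, and $R_{d-1}$ runs until $\mathcal P_A$ is empty.

After the nonempty sets $A$, all $\mathcal P_{\{j\}}$ are empty, so $|\mathcal P|$ misses the old divisors. Restrict the presentations of dimension $d-1$ to the complement of these divisors, and use the empty presentation outside $|\mathcal P|$. These presentations are in general position to $E$.

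After $A=\emptyset$, the system $\mathcal P$ itself is empty. This says that $\rho<\nu$ on $|\mathcal S|$. $\square$

## Resolution of systems

*For every $d$-system $\mathcal S$ on $(W,E)$ with $d<n$, the sequence $R_d(\mathcal S,E)$ is a resolution.*

The center $T$ of Phase I is permissible. Its blowup removes from each $V$ the components on which $J=0$. If $d=0$, the support is now empty.

Let $d>0$ and assume the assertion for $d-1$. On the points of $|\mathcal S|$, the function $\rho$ is now finite and upper semicontinuous, hence bounded. Its values lie in $\frac1c\mathbb N$, where $c$ is a common control, which stays fixed under blowup. Each round lowers $\max\rho$, by *"Transversality"*. So Phase II ends.

Consider Phase III.${}^{\langle7\rangle}$ Let $a\in|\mathcal S|$, and let $B$ be the set of indices occurring in $w(a)$. Near $a$ we have $J=M$, so $|\mathcal S|$ consists of the points of $V$ where $D$ has multiplicity at least $1$. In particular it contains
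$$Z_B=V\cap\bigcap_{i\in B}E_i$$
near $a$. The list of pairs at a nearby point $b\in|\mathcal S|$ is a sublist of the list at $a$. Hence $w(b)\le w(a)$, with equality exactly when $b\in Z_B$. So the locus $Z$ where $w$ is maximal is closed and locally equal to $Z_B$. It is permissible, because $V$ is in general position to $E$.

Let $a\in Z$. Above $a$, the multiplicity of $Y'$ in $D'$ is $\sum_{i\in B}\mu_i-1$. This number is nonnegative, so $D'$ is a factor, and the residual order is again $0$. Since $w(a)$ was chosen shortest, the number is smaller than the last $\mu_i$ in $w(a)$, and hence smaller than all $\mu_i$ with $i\in B$.

Let $a'\in|\mathcal S'|$ lie above $a$. The equations of the $E_i$ with $i\in B$ generate the ideal of $Z$ in $V$, so $a'$ misses the strict transform of at least one of these divisors. Thus the list at $a'$ arises from the list at $a$ by deleting some entries, among them an entry of $w(a)$, and inserting one entry smaller than all entries of $w(a)$. Therefore $w(a')<w(a)$, and the maximal word drops.

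Words have at most $d$ entries, taken from $\frac1c\mathbb N\times\mathbb N$. They are thus well ordered, and Phase III ends. $\square$

## Resolution of schemes

Let $\mathcal S_n$ be the collection of all jets lying in $X$. It is an $n$-system for the empty boundary, presented by $(W,I_X,1)$. For $d=n,n-1,\dots,0$ we perform the following *stage $d$* on the $d$-system $\mathcal S_d$.${}^{\langle8\rangle}$

(i) Let $T_d$ be the locus where $\omega=\infty$. Do not blow it up, but discard from $\mathcal S_d$ all jets with origin in $T_d$. This deletes some components from each $V$ and leaves a $d$-system. For $d=0$ nothing is left, and we stop.

(ii) Start with $D=0$. As long as $\max\rho>1$, perform the round at level $\max\rho$.

(iii) Perform the round at level $1$, but omit its last set $A=\emptyset$. Let $\mathcal S_{d-1}$ be the resulting companion system.

Only $R_{d-1}$ is called here, so the preceding sections show that each stage is finite. By *"Transversality"*, $\mathcal S_{d-1}$ is a $(d-1)$-system for the full boundary.

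Let $\varepsilon$ be the composite of all these blowups. The boundary is at each moment the exceptional locus, that is, the preimage of the earlier centers. All centers are regular and have normal crossings with it. This is *explicitness*.

Put $U=W\setminus\operatorname{Sing}X$, and let $X_{\le d}$ be the union of the irreducible components of $X$ of dimension at most $d$. We claim that at the start of stage $d$ no center has met $U$, and that over $U$ the system $\mathcal S_d$ consists of the jets in $X_{\le d}$. This is true for $d=n$.

Assume it for $d$, and let $a\in X_{\le d}\cap U$. The scheme $V$ of a presentation at $a$ contains the support, hence contains the regular scheme $X_{\le d}$ near $a$. The ideal of $X_{\le d}$ in $V$, with control $1$, is then another presentation near $a$. By *"Independence"*,
$$\omega(a)=\infty\ \text{ if }\dim_aX=d,\qquad \omega(a)=1\ \text{ if }\dim_aX<d .$$
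So over $U$, step (i) discards exactly the components of dimension $d$. The centers of (ii) miss $U$, because $\rho>1$ on them. The centers of (iii) miss $U$, because they lie in the boundary. Over $U$ we have $D=0$, so there the companion at level $1$ is the whole remaining system. This proves the claim for $d-1$.

Consequently all centers lie over $\operatorname{Sing}X$, and $\varepsilon$ is birational. At stage $d$, the strict transform of the union of the $d$-dimensional components of $X$ is the closure of $T_d\cap U$. This is a union of connected components of $T_d$. It is therefore regular and in general position to the boundary.

All later centers, and all later loci $T_{d'}$, lie over the closed set $|\mathcal S_d|\setminus T_d$. So a neighborhood of $T_d$ is not modified again, and the strict transforms of components of different dimensions are disjoint. This proves *embeddedness*. $\square$

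## Equivariance and excision

*Smooth morphisms and field extensions.* Let $\varphi:W^-\to W$ be smooth of relative dimension $s$, or the base change by a field extension, in which case $s=0$. We work on one connected component of $W^-$.

For a $d$-system $\mathcal S$ put $\varphi^*\mathcal S=\{\beta:\varphi\beta\in\mathcal S\}$. Apply (1) in coordinates on $\varphi^{-1}V$ which extend coordinates on $V$. It gives $v_\beta(\varphi^*J)=v_{\varphi\beta}(J)$. So presentations pull back to presentations, and $\varphi^*\mathcal S$ is a $(d+s)$-system with $\omega(\beta)=\omega(\varphi\beta)$. Blowups commute with flat base change. Hence pullback respects transforms, factors, residual orders, the systems $\mathcal P_A$ and words.

We show by induction on $d$ that $R_d$ pulls back to $R_{d+s}$, up to blowups with empty center and the empty boundary members which they create. Such members have no influence. A set $A$ involving one of them has $\mathcal P_A=\emptyset$, and the comparison of the other sets $A$, or of words, uses only the order of the indices.

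Phase I pulls back to Phase I, which settles $d=0$. Consider a round at level $\nu$. If $\rho$ takes the value $\nu$ on $|\varphi^*\mathcal S|$, then $\nu$ is its maximum there, and by induction the round pulls back to the corresponding round. Otherwise $\varphi^*\mathcal P$ is empty, and so are the preimages of all centers of the round. The same alternative applies to the maximal word in Phase III. This completes the induction.

By the same argument, stage $d$ for $X$ pulls back to stage $d+s$ for $\varphi^{-1}X$. Thus $\varepsilon$ commutes with $\varphi$.

*The ground field.* To include morphisms which are not $k$-linear, we check that the construction depends only on the abstract schemes $X\subset W$. The field $k$ enters only through the notions of jet and arc.

Every subfield $L$ of $\Gamma(W,\mathcal O_W)$ consists of elements algebraic over $k$. Indeed, a transcendental $f\in L$ would define a dominant map $W\to\mathbb A^1_k$. Its image would contain some integer $m$, and $f-m\in L$ would be neither zero nor a unit.

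So any two ground fields of $W$ lie in a common subfield of $\Gamma(W,\mathcal O_W)$ which is algebraic over both. A jet or arc over either ground field maps this subfield into $K$, since a separable polynomial over $K$ has only constant roots in $K[t]/(t^r)$ and in $K[[t]]$. Hence both ground fields give the same jets and arcs.

*Group actions.* It follows that every automorphism of $W$ preserving $X$ lifts to $W'$. The lift is unique because $\varepsilon$ is birational. If an algebraic group $G$ acts, the action and the projection $G\times W\to W$ are smooth, and both pull $X$ back to $G\times X$. The two pullbacks of $\varepsilon$ therefore agree, which lifts the action.

*Embeddings.* Let $W$ be closed in a connected regular scheme $W^+$, and run the construction for $X\subset W^+$. For $n<d\le\dim W^+$, choose locally a regular $V$ of dimension $d$ with $W\subset V\subset W^+$. The ideal of $X$ in $V$, with control $1$, presents the jets in $X$, and it has order $1$ along $X$. The boundary is still empty. So stage $d$ makes no blowup, and $\mathcal S_{d-1}=\mathcal S_d$.

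Stage $n$ therefore starts from the presentation $(W,I_X,1)$ in both ambient schemes. Under the subsequent blowups, the strict transform of $W$ stays in general position to the boundary of $W^+$, and this boundary cuts out the boundary of $W$. So every presentation used in $W$ is also one in $W^+$, with the same jets, orders, words and transforms. The rules then select the same centers at every level of the recursion. Hence $\varepsilon$ is the restriction of $\varepsilon^+$ to the strict transform of $W$. This completes the proof of *equivariance*.

*Excision.*${}^{\langle9\rangle}$ Let $X_1'\to X$ and $X_2'\to X$ come from two embeddings. Both schemes are reduced, are separated over $X$, and contain the regular locus of $X$ as a dense open set. So an $X$-isomorphism between them is unique, and it suffices to construct it locally on $X$.

By equivariance for open immersions and closed embeddings, we may thus assume that $X$ is affine and that the embeddings are $u_1:X\to\mathbb A^{n_1}$ and $u_2:X\to\mathbb A^{n_2}$. Choose a polynomial map $g$ with $u_2=g\circ u_1$. Its graph is a closed embedding $\mathbb A^{n_1}\to\mathbb A^{n_1+n_2}$ which carries $u_1$ to $(u_1,u_2)$. So $u_1$ and $(u_1,u_2)$ give the same resolution of $X$. By symmetry, so do $u_2$ and $(u_1,u_2)$. This proves *excision*, and with it the theorem. $\square$

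## Appendix

The following notes record what is taken from earlier work. We have not found in the literature the use of jet systems as the objects of the induction, together with the transformation rule $(*)$.

(1) The function $v_\beta$ is the valuation attached to a cylinder of arcs, as in [ELM].

(2) Presentations and their transforms are Hironaka's idealistic exponents [H2], also called basic objects or marked ideals. The closest relatives of jet systems are Villamayor's general basic objects [V2, BEV] and the equivalence classes of [BM1, BM2]. There, local data are identified by their behavior under all test sequences. Here they are identified by their jets.

(3) The factorization $J=M\cdot I$ and the companion are classical [V1, BM1, W]. Carrying $D$ along as a global divisor follows the combinatorial handicap of [EH], from which we also take much of the notation.

(4) The distinction between old and new divisors, and the treatment of the deepest intersections first, come from [V1, BM1]. The arrangement in nested loops follows [W, K, BM2].

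(5) The invariance of the order is due to Hironaka [H2], who uses a product with a line and a long sequence of blowups. Our dimension count can be seen as a version of his argument for jets. Bravo, Encinas and Pascual-Escudero [BEP1, BEP2] showed that Hironaka's order function at a point can be read from arcs, using the Nash multiplicities of Lejeune-Jalabert [LJ]. This is the closest earlier link between arcs and the resolution algorithm known to us.

(6) The hypersurface $H$ and the ideal on it are the usual hypersurface of maximal contact and coefficient ideal [G, H2, V2].

(7) Phase III is a variant of the standard resolution of monomials [V1, BM1].

(8) Resolving $X$ through its ideal, without the Hilbert–Samuel function, is an idea of Encinas and Villamayor [EV]. For the treatment of several components compare [EH, W].

(9) The comparison of two affine embeddings through their product is standard [W, K].
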